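\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\LL}{\mathcal L}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\kk}{\mathbf k}

\begin{document}

\title[Affine planes and the toric Hilbert scheme]{Affine Planes Cover
the Toric Hilbert Scheme of a Rank Two Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Maclagan and Thomas proved that the toric Hilbert scheme of a rank two
lattice is smooth and irreducible. We give a short elementary proof, by
showing directly that the standard chart around each monomial ideal is
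an affine plane containing the lattice ideal. The argument needs no
triangulations, Gr\"obner fans, flips or tangent spaces.
\end{abstract}
\maketitle

\section{Introduction}

This paper gives a short proof of a theorem of Maclagan and Thomas
\cite[Theorem 1.1]{MT}.

\begin{theorem}\label{main}
For every sublattice $\LL\subseteq\ZZ^n$ of rank two, the toric Hilbert
scheme $H_\LL$ is smooth and irreducible.
\end{theorem}

We work over an arbitrary field $\kk$. The lattice need not be
saturated, and it may contain nonzero vectors of $\NN^n$. For a
commutative $\kk$-algebra $R$, grade $R[x]=R[x_1,\dots,x_n]$ by
$\ZZ^n/\LL$, giving $x^u$ the degree $u+\LL$.

\begin{definition}
A homogeneous ideal $I\subseteq R[x]$ is {\bf $\LL$-graded} if
$(R[x]/I)_{u+\LL}$ is a locally free $R$-module of rank one for every
$u\in\NN^n$. The functor sending $R$ to the set of these ideals is
represented by a quasiprojective $\kk$-scheme \cite[Theorem 1.1]{HS}.
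This is the {\bf toric Hilbert scheme} $H_\LL$.
\end{definition}

One point of $H_\LL$ is the lattice ideal
$I_\LL=\langle x^u-x^v : u,v\in\NN^n,\ u-v\in\LL\rangle$.

The study of $\LL$-graded ideals began with Arnold \cite{Arn} and was
continued by Sturmfels, whose example \cite[Theorem 10.4]{Stu} shows
that $H_\LL$ can be reducible in rank three. For saturated lattices
with $\LL\cap\NN^n=\{0\}$, Theorem~\ref{main} is due to Gasharov and
Peeva \cite{GP} and Peeva and Stillman \cite{PS}. For $n=2$ the scheme
is a $G$-Hilbert scheme of the plane; see Kidoh \cite{Kid}. Maclagan
and Smith \cite{MS} later treated all multigraded Hilbert schemes in two
variables.

The only earlier proof we know for all rank two lattices is that of
\cite{MT}. It first shows that monomial $\LL$-graded ideals are initial
ideals of $I_\LL$, using a regularity theorem for triangulations and a
description of the Gr\"obner fan by Hilbert bases. It then does the same
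for wall ideals, counts the flips of a monomial ideal, and applies the
tangent space formula of \cite{PS}. We instead write down the whole
chart around a monomial ideal $M$. Besides the existence of $H_\LL$, we
use only Dickson's lemma and the fact that the standard monomials of an
initial ideal form a basis of the quotient ring.

Several ideas are borrowed. From \cite[Section 3]{MT} we take the idea
that $M$ is controlled by one special localization in two variables,
and the weight vector attached to it. The charts and their coordinates
are standard; see \cite{PSloc}, \cite[Section 3]{SST},
\cite[Section 2]{HS} and, for finite grading groups, \cite{Nak}. Arrows,
and the device of sliding them along a staircase, are adapted from
Haiman \cite{Hai}. What shortens the proof is an exchange argument that
finds the special localization (Lemmas~\ref{local}
and~\ref{exchange}), a convexity argument on one triangle that brings
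every arrow into it (Lemma~\ref{triangle}), and the observation that
this determines the entire chart.

Section 2 contains two lemmas valid in any rank. In Section 3 we show
that in rank two all arrows of $M$ are built from two of them
(Theorem~\ref{arrows}). In Section 4 these two arrows give the
coordinates of an affine plane (Proposition~\ref{plane}), and
Theorem~\ref{main} follows.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Lemmas for Arbitrary Lattices}

In this section $\LL$ has any rank. We compare vectors coordinatewise,
write $e_k$ for the unit vectors, and write $l=l^+-l^-$, where
$l^+,l^-\in\NN^n$ have disjoint supports. Let $b_k$ be the linear form
$l\mapsto l_k$ on $\LL_\RR=\LL\otimes\RR$, for
$k\in[n]=\{1,\dots,n\}$.

Fix a monomial $\LL$-graded ideal $M\subseteq\kk[x]$, and put
$\Sigma=\{u\in\NN^n: x^u\notin M\}$. This is an {\em order ideal}: if
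$0\le v\le u$ and $u\in\Sigma$, then $v\in\Sigma$. Every $u\in\NN^n$ is
congruent modulo $\LL$ to exactly one element of $\Sigma$, which we
denote by $\bar u$.

\begin{definition}
For $\tau\subseteq[n]$, let $\pi_\tau\colon\ZZ^n\to\ZZ^\tau$ be the
coordinate projection, and let
\[
\Sigma_\tau=\{\gamma\in\NN^\tau :
\text{every $u\in\NN^n$ with $\pi_\tau(u)=\gamma$ lies in $\Sigma$}\}.
\]
We call $\tau$ a {\bf cover} if $0\in\Sigma_\tau$, or equivalently if
$M\subseteq\langle x_k:k\in\tau\rangle$.
\end{definition}

The set $\Sigma_\tau$ is again an order ideal. It indexes the standard
monomials of the ideal obtained from $M$ by setting $x_k=1$ for
$k\notin\tau$. The set $[n]$ is a cover, and so is any set containing a
cover.

\begin{example}\label{ex}
We use the running example of \cite{MT}, with the variables reordered.
Let $\LL$ be spanned by $(1,1,0,0)$ and $(0,2,-2,2)$, and let
$M=\langle x_1x_2,\,x_1x_3^2,\,x_2^2x_4^2\rangle$. The minimal covers
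are $\{1,2\}$, $\{1,4\}$ and $\{2,3\}$, and
$\Sigma_{\{1,2\}}=\{(0,0),(0,1)\}$.
\end{example}

The first lemma shows that localizing $M$ at a cover gives a
$\pi_\tau(\LL)$-graded ideal. For minimal covers this is stated in
\cite[Remark 2.11]{MT}.

\begin{lemma}\label{local}
Let $\tau$ be a cover and let $v\in\NN^n$. There is exactly one
$z\in v+\LL$ with $\pi_\tau(z)\in\Sigma_\tau$. (The entries of $z$
outside $\tau$ may be negative.)
\end{lemma}

\begin{proof}
Let $e=\sum_{k\notin\tau}e_k$. If $z$ and $z'$ both have the stated
property, then for large $N$ the congruent vectors $z+Ne$ and $z'+Ne$
both lie in $\Sigma$. Hence $z=z'$.

For existence, put $u_N=\overline{v+Ne}$. By Dickson's lemma, every
sequence in $\NN^n$ has an infinite nondecreasing subsequence. So there
is an $m$ such that $u_m\le u_N$ for infinitely many $N>m$. For these
$N$, the vector $u_N-u_m$ lies in the order ideal $\Sigma$. It is
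congruent to $(N-m)e$, which lies in $\Sigma$ because $\tau$ is a cover,
so the two are equal. Thus $u_m+(N-m)e=u_N\in\Sigma$ for arbitrarily
large $N$. This gives $\pi_\tau(u_m)\in\Sigma_\tau$, and we take
$z=u_m$.
\end{proof}

\begin{lemma}\label{exchange}
Let $\tau$ be a cover, and suppose that $\sum_{k\in\tau}\lambda_kb_k=0$
with real coefficients, at least one of them positive. Then
$\tau\setminus\{k\}$ is a cover for some $k$ with $\lambda_k>0$.
\end{lemma}

\begin{proof}
The function $v\mapsto\sum_{k\in\tau}\lambda_kv_k$ is unbounded above on
$\NN^n$ and constant on cosets of $\LL$. By Lemma~\ref{local} the same
expression is unbounded above on $\Sigma_\tau$. Hence some coordinate
$k$ with $\lambda_k>0$ is unbounded on $\Sigma_\tau$. Since
$\Sigma_\tau$ is an order ideal, it contains $\NN e_k$, which says that
$\tau\setminus\{k\}$ is a cover.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
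\section{Monomial Ideals in Rank Two}

From now on $\LL$ has rank two.

\begin{definition}
An {\bf arrow} of $M$ is a vector $u-\bar u$ with $u\in\NN^n$. Since
$\Sigma$ is an order ideal, the arrows are exactly the $l\in\LL$ with
$l^-\in\Sigma$.
\end{definition}

\begin{theorem}\label{arrows}
There are nonzero arrows $p_1,p_2$ and a vector $w\in\NN^n$ such that
every nonzero arrow $l$ satisfies:
\begin{enumerate}
\item $w\cdot l>0$;
\item $u+l\ge0$ and $u+l-p_i\ge0$ for some $u\in\Sigma$ and
$i\in\{1,2\}$. In particular, $l-p_i$ is an arrow.
\end{enumerate}
\end{theorem}

The proof has three steps. We choose two variables, slide arrows in the
plane of those variables, and show that every arrow of $M$ can be seen
in that plane.

\begin{lemma}\label{pair}
There is a cover $\{i,j\}$ such that $b_i,b_j$ is a basis of
$\LL_\RR^*$ and no $b_k$ equals $\lambda b_i+\mu b_j$ with
$\lambda,\mu>0$.
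\end{lemma}

\begin{proof}
If $\tau$ is a cover, Lemma~\ref{local} with $v=0$ shows that $\pi_\tau$
is injective on $\LL$, so the $b_k$ with $k\in\tau$ span $\LL_\RR^*$. If
$\tau$ is a minimal cover, they are also independent, by
Lemma~\ref{exchange}. So two-element covers exist, and each indexes a
basis. Choose one, $\{i,j\}$, for which the cone spanned by $b_i$ and
$b_j$ is minimal under inclusion. Suppose that
$\lambda b_i+\mu b_j-b_k=0$ with $\lambda,\mu>0$. Applying
Lemma~\ref{exchange} to the cover $\{i,j,k\}$, we find that $\{j,k\}$ or
$\{i,k\}$ is a cover. Both have strictly smaller cones, a contradiction.
\end{proof}

Renumber the variables so that this cover is $\{1,2\}$, and write
$\pi=\pi_{\{1,2\}}$ and $\Gamma=\Sigma_{\{1,2\}}$. For $i=1,2$ the rank
two lattice $\pi(\LL)\subseteq\ZZ^2$ contains a positive multiple of
$e_i$, and this multiple is not in $\Gamma$, by Lemma~\ref{local}. Let
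$a_i$ be the least positive integer with $a_ie_i\notin\Gamma$. As in
\cite[Proposition 3.7]{MT}, put
\[
w=(a_2,a_1,0,\dots,0).
\]
For $\gamma\in\ZZ^2$ we also write
$w\cdot\gamma=a_2\gamma_1+a_1\gamma_2$.

\begin{lemma}\label{slide}
Let $l\in\LL$ be nonzero, with $\pi(l^-)\in\Gamma$. Then
$\gamma+\pi(l)\ge a_ie_i$ for some $\gamma\in\Gamma$ and $i\in\{1,2\}$.
Moreover, $w\cdot l>0$.
\end{lemma}

\begin{proof}
By the uniqueness in Lemma~\ref{local}, $\pi(l^+)\notin\Gamma$. In
particular, $l_i>0$ for some $i\in\{1,2\}$. If $\pi(l)\ge0$, take
$\gamma=(a_i-1)e_i$. Otherwise the other coordinate of $\pi(l)$ is
negative, so $\pi(l^+)=l_ie_i$ and $l_i\ge a_i$; take
$\gamma=\pi(l^-)$. In both cases $\gamma+\pi(l)\ge a_ie_i$, and $\gamma$
is a point of $\Gamma$ on a coordinate axis. Therefore
$w\cdot\gamma<a_1a_2\le w\cdot\gamma+w\cdot l$.
\end{proof}

\begin{lemma}\label{triangle}
Every arrow $l$ satisfies $\pi(l^-)\in\Gamma$.
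\end{lemma}

\begin{proof}
Let $z$ be the unique element of the coset $l^-+\LL=l^++\LL$ with
$\pi(z)\in\Gamma$. It suffices to prove $z\ge0$, because then
$z\in\Sigma$ and so $z=l^-$. If $\pi(l^+)$ or $\pi(l^-)$ is zero, then
$z$ is $l^+$ or $l^-$ and we are done. Otherwise these two projections
are $(r,0)$ and $(0,s)$ in some order, with $r,s>0$. Let $T$ be the
triangle with vertices $(0,0)$, $(r,0)$ and $(0,s)$.

We first show that $\pi(z)\in T$. If $d$ is $l^+-z$ or $l^--z$, then
$\pi(d^-)\le\pi(z)$, so $\pi(d^-)\in\Gamma$, and $w\cdot d\ge0$ by
Lemma~\ref{slide}. Thus $w\cdot z\le\min(a_2r,a_1s)$. Since
$z_1,z_2\ge0$, the claim follows from
\[
\frac{z_1}{r}+\frac{z_2}{s}
\le\frac{a_2z_1+a_1z_2}{\min(a_2r,a_1s)}\le1.
\]

Now fix $k$ and write $b_k=\lambda b_1+\mu b_2$. On the coset $l^-+\LL$,
the $k$th coordinate is an affine function
$f(y_1,y_2)=\kappa+\lambda y_1+\mu y_2$ of the first two. Because
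$l^+,l^-\ge0$, we have $\kappa+\lambda r\ge0$ and $\kappa+\mu s\ge0$. By
Lemma~\ref{pair}, $\lambda\le0$ or $\mu\le0$, and so $\kappa\ge0$. Thus
$f$ is nonnegative at the three vertices of $T$, and
$z_k=f(\pi(z))\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{arrows}]
For $i=1,2$, Lemma~\ref{local} gives $p_i\in\LL$ with
$a_ie_i-\pi(p_i)\in\Gamma$. It is nonzero since $a_ie_i\notin\Gamma$. It
is an arrow, since $v-p_i\in\Sigma$ for any $v\in\NN^n$ with
$\pi(v)=a_ie_i$ and $v_3,\dots,v_n$ large.

Let $l$ be a nonzero arrow. By Lemmas~\ref{triangle} and~\ref{slide},
$w\cdot l>0$ and $\gamma+\pi(l)\ge a_ie_i$ for some $\gamma\in\Gamma$
and some $i$. Then also
$\gamma+\pi(l-p_i)\ge a_ie_i-\pi(p_i)\ge0$. So (2) holds for any
$u\in\NN^n$ with $\pi(u)=\gamma$ and $u_3,\dots,u_n$ large.
\end{proof}

\begin{corollary}\label{basis}
Every arrow lies in $\NN p_1+\NN p_2$, and $p_1,p_2$ is a basis of
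$\LL$.
\end{corollary}

\begin{proof}
The first claim follows from Theorem~\ref{arrows} by induction on
$w\cdot l$. Any $l\in\LL$ is the difference of the arrows
$l^+-\overline{l^+}$ and $l^--\overline{l^-}$. Hence $p_1$ and $p_2$
generate $\LL$, which has rank two.
\end{proof}

\begin{example}\label{ex2}
In Example~\ref{ex} we have $b_1=b_2+b_3$ and $b_2=b_1+b_4$, so only the
cover $\{1,2\}$ satisfies Lemma~\ref{pair}. It gives $w=(2,1,0,0)$,
$p_1=(1,-1,2,-2)$ and $p_2=(0,2,-2,2)$. The choice of cover matters for
Lemma~\ref{triangle}: the projection of $p_1^-=(0,1,0,2)$ to the
coordinates $\{2,3\}$ is not in $\Sigma_{\{2,3\}}$.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{General Ideals}

We now pass from monomial ideals to all points of $H_\LL$.

\begin{definition}
The {\bf chart} of $M$ is the subfunctor $U_M$ of $H_\LL$ whose
$R$-points are the homogeneous ideals $I\subseteq R[x]$ for which
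$\{x^u:u\in\Sigma\}$ is an $R$-basis of $R[x]/I$.
\end{definition}

\begin{lemma}\label{open}
As $M$ ranges over the monomial $\LL$-graded ideals, the charts $U_M$
form an open covering of $H_\LL$.
\end{lemma}

\begin{proof}
Consider the following condition on $I\in H_\LL(R)$: for each minimal
generator $x^v$ of $M$, the monomial $x^{\bar v}$ generates the module
$(R[x]/I)_{v+\LL}$. It says that finitely many sections of line bundles
do not vanish, so it defines an open subscheme of $H_\LL$. It holds on
$U_M$. Conversely, suppose that it holds for $I$, and let
$u\in\NN^n\setminus\Sigma$. Then $u\ge v$ for one of these $v$, so
modulo $I$ the monomial $x^u$ is an $R$-multiple of $x^{u-(v-\bar v)}$.
The latter has smaller $w$-weight, by Theorem~\ref{arrows}(1). By
induction, each $x^u$ is an $R$-multiple of $x^{\bar u}$ modulo $I$. A
generator of a locally free module of rank one is a basis, so
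$I\in U_M(R)$. Thus $U_M$ is an open subscheme.

A point of $H_\LL$ with residue field $K$ gives an $\LL$-graded ideal
$I\subseteq K[x]$. For any term order, the monomials outside the initial
ideal of $I$ form a $K$-basis of $K[x]/I$ \cite[Theorem 15.3]{Eis}.
Hence the monomials in this initial ideal generate an $\LL$-graded ideal
$M\subseteq\kk[x]$, and $I\in U_M(K)$.
\end{proof}

\begin{proposition}\label{plane}
Each chart $U_M$ is isomorphic to $\mathbb A^2_\kk$ and contains
$I_\LL$.
\end{proposition}

\begin{proof}
Let $I\in U_M(R)$. For each arrow $l$ there is a unique $c_l\in R$ with
$x^{l^+}=c_lx^{l^-}$ in $R[x]/I$. Multiplying by a monomial gives
\begin{equation}\label{move}
x^{v+l}=c_l\,x^v \quad\text{in $R[x]/I$, whenever $v,\ v+l\in\NN^n$.}
\end{equation}
We show that the map $U_M(R)\to R^2$ given by
$I\mapsto(c_{p_1},c_{p_2})$, which is natural in $R$, is bijective. For
$t\in R^2$ and $l=m_1p_1+m_2p_2$ with $m_1,m_2\in\NN$, write
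$t^l=t_1^{m_1}t_2^{m_2}$. By Corollary~\ref{basis} this is well defined
for every arrow $l$.

{\em Injectivity.} Let $l$ be a nonzero arrow, and take $u$ and $i$ from
Theorem~\ref{arrows}(2). Three applications of \eqref{move} give
\[
c_l\,x^u=x^{u+l}=c_{p_i}\,x^{u+l-p_i}=c_{p_i}c_{l-p_i}\,x^u .
\]
Since $x^u$ is a basis element, $c_l=c_{p_i}c_{l-p_i}$. As $c_0=1$,
induction on $w\cdot l$ gives $c_l=t^l$, where $t=(c_{p_1},c_{p_2})$.
Therefore $I$ is the $R$-span of the binomials
\[
f_u=x^u-t^{u-\bar u}x^{\bar u}\qquad(u\in\NN^n),
\]
and so is determined by $t$.

{\em Surjectivity.} Given any $t\in R^2$, let $I_t$ be the $R$-span of
these binomials. It is a homogeneous ideal, because
\[
x^vf_u=f_{u+v}-t^{u-\bar u}f_{\bar u+v}\qquad(u,v\in\NN^n).
\]
We have $f_u=0$ for $u\in\Sigma$, and the remaining $f_u$ together with
the monomials $x^u$, $u\in\Sigma$, form an $R$-basis of $R[x]$. So
$I_t\in U_M(R)$. Since $f_{p_i^+}=x^{p_i^+}-t_ix^{p_i^-}$, the ideal
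$I_t$ maps to $t$.

Finally, $I_{(1,1)}=I_\LL$.
\end{proof}

\begin{example}
In Example~\ref{ex2} we have $p_1+p_2=(1,1,0,0)$, and the chart consists
of the ideals
\[
I_t=\langle\, x_1x_3^2-t_1x_2x_4^2,\ \ x_2^2x_4^2-t_2x_3^2,\ \
x_1x_2-t_1t_2\,\rangle .
\]
\end{example}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{open} and Proposition~\ref{plane}, the scheme $H_\LL$ is
covered by open subschemes isomorphic to $\mathbb A^2_\kk$, so it is
smooth. Any two of them meet at $I_\LL$, so their intersection is dense
in both. Each chart is therefore a dense irreducible subset of $H_\LL$,
and $H_\LL$ is irreducible.
\end{proof}

\begin{remark}
The scheme $H_\LL$ exists over any commutative ground ring
\cite[Theorem 1.1]{HS}, and the arguments above depend on $M$ only
through the set $\Sigma$. They therefore apply over $\ZZ$, and show that
$H_\LL$ is covered by open copies of $\mathbb A^2_\ZZ$, all containing
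the section $I_\LL$.
\end{remark}

\end{document}
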